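\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}

\begin{document}

\title[The approximate degree of DNF and CNF formulas, by encryption]{The Approximate Degree of DNF and CNF Formulas:\\ A Short Proof by Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{approximate degree} of a Boolean function is the least degree of a real polynomial that stays within $1/3$ of it on every input. Sherstov (STOC 2022) showed that for every $\delta>0$, there are explicit constant-width DNF and CNF formulas in $n$ variables with approximate degree $\Omega(n^{1-\delta})$. We give a short, self-contained proof of this theorem in its strongest form: the formulas are explicit and monotone, the error may be $\frac12-\frac1{n^C}$ for any constant $C$, and the bound for CNF formulas holds for one-sided approximation.

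The proof encrypts the input of a formula with sparse parities of a short key and hides only the key from low-degree polynomials. Its ingredients are Lagrange interpolation and a union bound.
\end{abstract}

\maketitle

\section{Introduction}

Many lower bounds in complexity theory rest on showing that some Boolean function is far from every real polynomial of low degree. For $f\colon\zoo^n\to\zoo$, the \emph{$\epsilon$-approximate degree} $\deg_\epsilon(f)$ is the least degree of a real polynomial $p$ with $|f-p|\le\epsilon$ on $\zoo^n$. It never exceeds $n$, and the customary choice of error is $\epsilon=1/3$.

A long line of work asks how close to $n$ this quantity can be for $\AC$, the class of circuits of constant depth and polynomial size. Nisan and Szegedy~\cite{NS} obtained $\Omega(\sqrt n)$ for the OR function, and Aaronson and Shi~\cite{AS} raised the exponent to $2/3$ with element distinctness. Bun and Thaler~\cite{BT} reached $\Omega(n^{1-\delta})$ for every $\delta>0$, with circuits whose depth depends on $\delta$. For depth two, the exponent stood at $3/4-\delta$~\cite{BKT} until Sherstov~\cite{She22} proved a near-linear bound. The purpose of this paper is to give a simple proof of his result.

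\subsection{Approximate degree of DNF and CNF formulas}

A \emph{DNF formula} is an OR of \emph{terms}, each an AND of variables and negated variables. Its \emph{size} is the number of terms, and it has \emph{width} $w$ if no term has more than $w$ literals. It is \emph{monotone} if no variable is negated. CNF formulas are defined dually. A family of formulas is \emph{explicit} if a deterministic algorithm prints its $n$-th member in time polynomial in $n$.

\begin{thm}[{Sherstov~\cite[Theorem 1.1]{She22}}]\label{thm:main}
For every constant $\delta>0$, there are explicit DNF formulas $f_n\colon\zoo^n\to\zoo$, $n\ge1$, of width $O(1)$ and size $n^{O(1)}$ such that
\[
\deg_{1/3}(f_n)=\Omega(n^{1-\delta}).
\]
\end{thm}

Negating $f_n$ gives the same bound for CNF formulas. The loss of $\delta$ is unavoidable at constant width, because formulas of width $w$ have approximate degree $O_w(n^{w/(w+1)})$~\cite{She20,CFPS}.

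\subsection{Large-error and one-sided approximation}

The \emph{one-sided $\epsilon$-approximate degree} $\deg^+_\epsilon(f)$ is the least degree of a polynomial $p$ with $|p|\le\epsilon$ on $f^{-1}(0)$ and $p\ge1-\epsilon$ on $f^{-1}(1)$. Clearly $\deg_\epsilon(f)=\deg_\epsilon(\neg f)\ge\deg^+_\epsilon(\neg f)$. Sherstov extended Theorem~\ref{thm:main} to this weaker notion of approximation and to error close to $1/2$. Our argument proves the extension directly.

\begin{thm}[{Sherstov~\cite[Theorems 1.2, 1.4, 5.1, 5.2]{She22}}]\label{thm:strong}
For all constants $\delta>0$ and $C\ge1$, there are explicit monotone DNF formulas $f_n\colon\zoo^n\to\zoo$, $n\ge1$, of width $O(1)$ and size $n^{O(1)}$ such that
\[
\deg_{\frac12-\frac1{n^C}}(f_n)\;\ge\;\deg^+_{\frac12-\frac1{n^C}}(\neg f_n)\;=\;\Omega(n^{1-\delta}).
\]
\end{thm}

The quantum and multiparty communication lower bounds of~\cite{She22} use the formulas only through this statement. The result has also served as a black box in recent work on vector embeddings~\cite{JLMW} and shallow quantum circuits~\cite{SW}.

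\subsection{Previous approaches}

Replacing every variable of a function by a gadget can multiply the approximate degree by a large factor, but it multiplies the number of variables by at least as much. Bun and Thaler~\cite{BT} overcame this obstacle through sparsity. They compose with an $\AND\circ\OR$ gadget, prove that the composition stays hard on inputs of small Hamming weight, and describe such inputs by listing their nonzero positions. They then repeat this step a constant number of times, adding to the depth each time.

Sherstov~\cite{She22} also iterates an amplification step on sparse inputs. To keep the width constant, he encodes each nonzero position by one of many distributions that low-degree polynomials cannot tell apart but a narrow DNF formula can. These distributions come from balanced colorings of $k$-element sets, which he makes explicit using integer sets of low discrepancy. In both papers, sparsity has to be enforced on the dual polynomial. This takes a decay estimate for the dual polynomial of OR, a concentration bound for product distributions, and a corrector that removes the remaining mass from heavy inputs. The one-sided bound in~\cite{She22} takes a second, more careful correction.

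We know of no earlier proof of Theorem~\ref{thm:main} other than Sherstov's. For quantum query complexity, near-linear bounds for problems with constant-size certificates follow from the $k$-sum lower bound of Belovs and \v Spalek~\cite{BS}, which now has an elementary proof~\cite{AKV}. Quantum query lower bounds, however, do not carry over to approximate degree.

\subsection{Our proof}

We keep the iteration and dispense with sparsity. Suppose that $f$ has $n$ variables and requires degree $d$. Choose a random key of $\ell\ll n$ bits, and encrypt the input $x$ by
\[
z_i=x_i\oplus(\text{the parity of five key bits}),\qquad i=1,\dots,n.
\]
The new formula receives $z$ in the clear. It receives each key bit through a gadget of size $O(D^3)$ that hides the bit from polynomials of degree less than $D$. Since $x_i$ is determined by $z_i$ and five key bits, decryption increases the width by only a constant factor.

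We choose the parities so that the sum of any $s$ of them involves at least $s$ key bits, for all $s$ up to about $\ell^2/n$. A monomial that sees the parity of $d$ or more bits of $x$ must then open at least $d$ gadgets, at a cost of $D$ each. Hence the degree grows from $d$ to $dD$, as long as $dD\ll\ell^2/n$. With $\ell\approx n/D^3$, the number of variables remains $O(n)$, and we can afford $D\approx(n/d)^{1/7}$. The step therefore makes polynomial progress whenever $d$ is polynomially smaller than $n$.

Suitable parities exist by a union bound. We never need to construct them, because the formula reads the addresses of the five key bits from its own input. Thus the formula is explicit, and the probabilistic choice enters only the analysis.

\subsubsection*{Sources of the ideas}
Iterated amplification and the $\AND\circ\OR$ gadget come from~\cite{BT}. From~\cite{She22} we take the plan of starting with a single variable and repeatedly applying an encoding that has a constant-width decoder, as well as the use of constant-weight strings as short names for indices. The view of approximate degree through indistinguishable distributions is due to Bogdanov, Ishai, Viola, and Williamson~\cite{BIVW}. Lemma~\ref{lem:gadget} is a variant of \v Spalek's dual polynomial for OR~\cite{Spa}. Lemma~\ref{lem:parities} is the standard expansion estimate behind local generators with bounded independence~\cite{Sie,MST}. Encrypting a message and secret-sharing only the key is Krawczyk's method in cryptography~\cite{Kra}. Substituting overlapping parities along an expander in order to save variables is Razborov's hardness condensation in proof complexity~\cite{Raz}; see also~\cite{BN}. What is new here, to our knowledge, is the amplification step that combines these tools (Theorem~\ref{thm:amp}). The proofs below do not rely on any cited result.

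\section{Preliminaries}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$, and $|v|$ for the Hamming weight of a vector $v$. The indicator of a condition $E$ is $\I[E]$. For $S\subseteq[n]$, put $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. On $\zoo^n$, the polynomials of degree less than $d$ are spanned by the products of fewer than $d$ distinct variables, and also by the functions $\chi_S$ with $|S|<d$.

\subsection{Orthogonal content and polynomial approximation}

For probability distributions $\mu_0,\mu_1$ on $\zoo^n$, we follow~\cite{She22} in writing $\orth(\mu_0-\mu_1)\ge d$ if every polynomial of degree less than $d$ has the same expectation under both. The property that we will amplify is the following.

\begin{defn}
A function $f\colon\zoo^n\to\zoo$ is \emph{$(d,\eta)$-hard} if there are probability distributions $\mu_0,\mu_1$ on $\zoo^n$, called its \emph{witnesses}, such that
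\[
\Prob_{\mu_1}[f=1]=1,\qquad \Prob_{\mu_0}[f=1]\le\eta,\qquad \orth(\mu_0-\mu_1)\ge d.
\]
\end{defn}

For example, the one-variable formula $x_1$ is $(1,0)$-hard, with the point masses at $0$ and $1$ as witnesses.

\begin{prop}\label{prop:degree}
If $f$ is $(d,\eta)$-hard and $0\le\epsilon<(1-\eta)/2$, then $\deg^+_\epsilon(\neg f)\ge d$.
\end{prop}

\begin{proof}
A one-sided $\epsilon$-approximant $p$ for $\neg f$ satisfies $p\le\epsilon$ on $f^{-1}(1)$ and $p\ge1-f-\epsilon$ everywhere. If $\deg p<d$, then $\epsilon\ge\Exp_{\mu_1}p=\Exp_{\mu_0}p\ge1-\eta-\epsilon$, contrary to the hypothesis on $\epsilon$.
\end{proof}

\subsection{Dual polynomials}

Our gadget is $\AND_r\circ\OR_m$, the conjunction of $r$ disjunctions on disjoint blocks of $m$ variables. Multiplied out, it is a DNF formula of width $r$.

\begin{lem}[cf.\ \v Spalek]\label{lem:gadget}
Let $D,r\ge1$ be integers and let $m=4D^3$. Then $\AND_r\circ\OR_m$ is $(D,D^{-r})$-hard.
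\end{lem}

\begin{proof}
Suppose first that $r=1$. Consider the nodes $t_j=4Dj^2$ for $j=0,1,\dots,D$. By Lagrange interpolation, every univariate polynomial $q$ of degree at most $D$ satisfies
\begin{equation}\label{eq:lagrange}
q(1)=\sum_{j=0}^D c_j\,q(t_j),\qquad\text{where}\quad c_j=\prod_{i\ne j}\frac{1-t_i}{t_j-t_i}.
\end{equation}
Here $c_0=\prod_{i=1}^D(1-1/t_i)>0$. For $j\ge1$, the factor with $i=0$ equals $1/t_j$, and the other factors have $|1-t_i|\le t_i$. Therefore
\[
|c_j|\le\frac1{4Dj^2}\prod_{i\in[D]\setminus\{j\}}\frac{i^2}{|i-j|\,(i+j)}
=\frac1{4Dj^2}\cdot\frac{2\,(D!)^2}{(D-j)!\,(D+j)!}\le\frac1{2Dj^2}.
\]
The equality holds because the products of $i^2$, $|i-j|$, and $i+j$ are $(D!/j)^2$, $(j-1)!\,(D-j)!$, and $(D+j)!/(2j\cdot j!)$, respectively. The last step is $\binom{2D}{D+j}\le\binom{2D}{D}$. It follows that $\sum_{j\ge1}|c_j|\le1/D$.

Define $\omega\colon\{0,1,\dots,m\}\to\mathbb R$ by $\omega(t_j)=c_j$, $\omega(1)=-1$, and $\omega=0$ elsewhere. Taking $q=1$ in~\eqref{eq:lagrange} shows that $\omega_0=\max\{\omega,0\}$ and $\omega_1=\max\{-\omega,0\}$ have the same sum $Z$, and $Z\ge\omega_1(1)=1$. For $\beta\in\zoo$, let $\lambda_\beta$ be the distribution on $\zoo^m$ that picks $t$ with probability $\omega_\beta(t)/Z$ and outputs a uniformly random string of weight $t$.

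Since $\omega_1(0)=0$, the output of $\lambda_1$ is always nonzero. The output of $\lambda_0$ is nonzero with probability at most $\sum_{j\ge1}|c_j|/Z\le1/D$. A product of $s<D$ distinct variables has average $\binom ts/\binom ms$ over the strings of weight $t$. This is a polynomial in $t$ of degree $s$, so by~\eqref{eq:lagrange} the product has the same expectation under $\lambda_0$ and $\lambda_1$. This settles the case $r=1$.

For general $r$, draw the $r$ blocks independently from $\lambda_\beta$. All of them are nonzero with probability $1$ if $\beta=1$, and with probability at most $D^{-r}$ if $\beta=0$. The expectation of a monomial of degree less than $D$ factors over the blocks, and no factor depends on $\beta$.
\end{proof}

\section{Sparse parities}

We now choose the parities used for encryption. Let $J$ be a set of $\ell$ elements, which will index the key bits, and let $e_j$ $(j\in J)$ be the standard basis of $\mathbb F_2^J$. A map $a\colon[n]\times[5]\to J$ assigns five key positions to each $i\in[n]$. For $S\subseteq[n]$, put
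\[
a_S=\sum_{i\in S}\sum_{t=1}^5 e_{a(i,t)}\in\mathbb F_2^J.
\]

\begin{lem}\label{lem:parities}
There is a map $a\colon[n]\times[5]\to J$ such that $|a_S|\ge|S|$ for every $S\subseteq[n]$ with $|S|\le\ell^2/(1000n)$.
\end{lem}

\begin{proof}
Choose the values of $a$ uniformly and independently. Let $S\subseteq[n]$ have size $s$, where $1\le s\le\ell^2/(1000n)$. Since $s\le n$, we have $1000s^2\le\ell^2$, and in particular $3s\le\ell$.

Consider the list of the $5s$ values $a(i,t)$ with $i\in S$, and let $u$ be the number of elements that occur in it exactly once. If $|a_S|<s$, then $u<s$, and the list has at most $u+(5s-u)/2\le3s$ distinct elements. The probability that this happens for some $S$ of size $s$ is at most
\[
\binom ns\binom{\ell}{3s}\left(\frac{3s}{\ell}\right)^{5s}
\le\left(\frac{\mathrm en}{s}\right)^{s}\left(\frac{\mathrm e\ell}{3s}\right)^{3s}\left(\frac{3s}{\ell}\right)^{5s}
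=\left(\frac{9\mathrm e^4ns}{\ell^2}\right)^{s}<2^{-s},
\]
because $9\mathrm e^4<500$. These probabilities sum to less than $1$.
\end{proof}

\section{Hardness amplification}

\subsection{Amplification by encryption}

In the next theorem, $D$ is the gain in degree and $r$ controls the error. The key has $\ell=b^k$ bits, each addressed by $k$ digits in base $b$.

\begin{thm}\label{thm:amp}
Let $n,w,d,D,r,b,k$ be positive integers such that $\ell=b^k$ satisfies
\begin{equation}\label{eq:keylength}
\ell^2\ge1000\,ndD.
\end{equation}
Let $f$ be a $(d,\eta)$-hard DNF formula of width $w$ in $n$ variables. Then there is a DNF formula $F$ such that:
\begin{enumerate}
\item[(i)] $F$ has $(1+5kb)n+8r\ell D^3$ variables and width $(1+5k+5r)w$;
\item[(ii)] $F$ is $(dD,\;\eta+\ell D^{-r})$-hard.
\end{enumerate}
For constant $w,k,r$, the formula $F$ can be computed from $f,b,D$ in time polynomial in $n$, $b$, $D$, and the size of $f$.
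\end{thm}

\begin{proof}
Put $J=[b]^k$ and $g=\AND_r\circ\OR_{4D^3}$. The variables of $F$ are:
\begin{itemize}
\item a \emph{ciphertext} $z\in\zoo^n$;
\item a \emph{key block} $y_{j,c}\in\zoo^{4rD^3}$ for each $j\in J$ and $c\in\zoo$;
\item an \emph{address} $u_{i,t}\in\zoo^{k\times b}$ for each $i\in[n]$ and $t\in[5]$.
\end{itemize}
We think of $g(y_{j,c})$ as asserting that key bit $j$ equals $c$. For $i\in[n]$, $t\in[5]$, and $c,v\in\zoo$, define
\begin{align*}
K_{i,t,c}&=\bigvee_{j\in J}\Bigl(g(y_{j,c})\wedge\bigwedge_{s=1}^k u_{i,t}[s,j_s]\Bigr),\\
X_{i,v}&=\bigvee_{c_1,\dots,c_5\in\zoo}\Bigl(\I[z_i=v\oplus c_1\oplus\dots\oplus c_5]\wedge\bigwedge_{t=1}^5K_{i,t,c_t}\Bigr).
\end{align*}
The first formula asserts that the key bit with address $u_{i,t}$ equals $c$, and the second that $z_i$ decrypts to $v$. Multiplied out, they are DNF formulas of width $k+r$ and $1+5(k+r)$, respectively. Obtain $F$ from $f$ by replacing each literal $x_i$ with $X_{i,1}$ and each literal $\overline{x_i}$ with $X_{i,0}$, and multiplying out. This gives~(i). For constant $w,k,r$, every conjunction has constant fan-in and the depth is constant, so the expansion takes polynomial time.

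We turn to~(ii). Let $\mu_0,\mu_1$ be witnesses for $f$, let $\lambda_0,\lambda_1$ be witnesses for $g$ as provided by Lemma~\ref{lem:gadget}, and fix a map $a$ as in Lemma~\ref{lem:parities}. For $\beta\in\zoo$, let $\Lambda_\beta$ be the distribution of the triple $(z,y,u)$ produced as follows.
\begin{enumerate}
\item[(1)] Draw $x\sim\mu_\beta$ and, independently, a uniformly random key $\kappa\in\zoo^J$.
\item[(2)] For each $i$, set $z_i=x_i\oplus\kappa_{a(i,1)}\oplus\dots\oplus\kappa_{a(i,5)}$.
\item[(3)] Draw the key blocks independently, with $y_{j,c}\sim\lambda_1$ if $c=\kappa_j$ and $y_{j,c}\sim\lambda_0$ otherwise.
\item[(4)] Let $u_{i,t}$ spell out $j=a(i,t)$: its $s$-th row has a single $1$, in column $j_s$.
\end{enumerate}

\begin{claim}\label{claim:decode}
For either value of $\beta$, we have $F(z,y,u)\ge f(x)$ with probability $1$, and $F(z,y,u)=f(x)$ with probability at least $1-\ell D^{-r}$.
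\end{claim}

\begin{claim}\label{claim:orth}
$\orth(\Lambda_0-\Lambda_1)\ge dD$.
\end{claim}

Both claims are proved below. The first gives $\Prob_{\Lambda_1}[F=1]=1$ and $\Prob_{\Lambda_0}[F=1]\le\eta+\ell D^{-r}$. Together with the second, this is~(ii).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:decode}]
By step~(3), we have with probability $1$ that
\begin{equation}\label{eq:keybits}
g(y_{j,c})\ge\I[\kappa_j=c]\qquad\text{for all }j,c.
\end{equation}
Each of the $\ell$ blocks drawn from $\lambda_0$ satisfies $g$ with probability at most $D^{-r}$. Hence equality holds throughout~\eqref{eq:keybits} with probability at least $1-\ell D^{-r}$.

By step~(4), $K_{i,t,c}=g(y_{a(i,t),c})$. For fixed $z$ and $u$, view $F$ as a function of the bits $g(y_{j,c})$. This function is monotone, since none of these bits is negated. When they are set to $\I[\kappa_j=c]$, step~(2) gives $X_{i,v}=\I[x_i=v]$ for all $i,v$, and so $F=f(x)$. Both assertions follow.
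\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:orth}]
The addresses take the same fixed value under $\Lambda_0$ and $\Lambda_1$. By linearity, it is enough to compare the expectations of
\[
P=\chi_S(z)\prod_{j\in J}p_j(y_{j,0},y_{j,1}),
\]
where the $p_j$ are monomials and $|S|+\sum_j\deg p_j<dD$. The set $T=\{j:\deg p_j\ge D\}$ then has fewer than $d$ elements.

Given $x$ and $\kappa$, the factors $p_j$ are independent, and the expectation of $p_j$ is a function $h_j(\kappa_j)$ of the $j$-th key bit alone. For $j\notin T$, the function $h_j$ is constant. Indeed, $p_j$ is then a monomial in $y_{j,0}$ times a monomial in $y_{j,1}$, both of degree less than $D$, and $\orth(\lambda_0-\lambda_1)\ge D$. Step~(2) gives $\chi_S(z)=\chi_S(x)(-1)^{\langle a_S,\kappa\rangle}$, so that
\begin{equation}\label{eq:factor}
\Exp_{\Lambda_\beta}P=\Exp_{x\sim\mu_\beta}\bigl[\chi_S(x)\bigr]\cdot\Exp_{\kappa}\Bigl[(-1)^{\langle a_S,\kappa\rangle}\prod_{j\in J}h_j(\kappa_j)\Bigr].
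\end{equation}
The second factor does not depend on $\beta$. If $|S|<d$, neither does the first, because $\orth(\mu_0-\mu_1)\ge d$.

Suppose now that $|S|\ge d$. Since $|S|<dD\le\ell^2/(1000n)$ by~\eqref{eq:keylength}, Lemma~\ref{lem:parities} yields $|a_S|\ge|S|\ge d>|T|$. Thus $a_S$ has a $1$ in some position $j\notin T$. Flipping $\kappa_j$ negates the quantity inside the second expectation in~\eqref{eq:factor}, so that expectation is zero. In both cases, $\Exp_{\Lambda_0}P=\Exp_{\Lambda_1}P$.
\end{proof}

\subsection{Specializing the parameters}

We now take $d$, $D$, and $\ell$ to be powers of $b$ and keep track of exponents only. Fix an integer $B\ge1$. Call a pair $(\nu,\sigma)$ of nonnegative integers \emph{attainable} if, for all large enough integers $b$, one can construct in time $b^{O(1)}$ a DNF formula of width $O(1)$ in $O(b^\nu)$ variables that is $(b^\sigma,O(b^{-B}))$-hard. The implied constants must not depend on $b$. The formula $x_1$ shows that every pair $(\nu,0)$ is attainable.

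\begin{cor}\label{cor:step}
If $(\nu,\sigma)$ is attainable and $\tau$ is an integer with $1\le\tau\le(\nu-\sigma)/7$, then $(\nu+1,\sigma+\tau)$ is attainable.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:amp} to the given formula, which has $n=O(b^\nu)$ and $d=b^\sigma$, with
\[
D=b^\tau,\qquad k=\nu+1-3\tau,\qquad r=k+B.
\]
We have $\ell^2=b^{2\nu+2-6\tau}\ge b^{\nu+\sigma+\tau+2}$, whereas $ndD=O(b^{\nu+\sigma+\tau})$. Hence~\eqref{eq:keylength} holds for large $b$. The new formula has $O(bn+\ell D^3)=O(b^{\nu+1})$ variables and constant width. Its degree parameter is $b^{\sigma+\tau}$, and its error parameter has grown by $\ell D^{-r}\le b^{k-r}=b^{-B}$.
\end{proof}

\section{Main results}

With $\tau=2$, each application of Corollary~\ref{cor:step} multiplies the degree by $b^2$ and the number of variables by only $O(b)$. We repeat it until the two exponents differ by $13$.

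\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $L=\lceil7/\delta\rceil$, $\nu=2L+13$, and $B=\lceil C\nu\rceil+1$. The pairs
\[
(L+13+i,\;2i),\qquad i=0,1,\dots,L,
\]
are attainable by induction on $i$. Indeed, the first pair is attainable, and for $i<L$ the two entries differ by at least $14$, so Corollary~\ref{cor:step} applies with $\tau=2$. The last pair is $(\nu,\nu-13)$. Thus for some integer constant $A$ and all large $b$, we can construct a constant-width DNF formula in at most $Ab^\nu$ variables that is $(b^{\nu-13},Ab^{-B})$-hard.

Make this formula monotone by replacing each literal $\overline{x_i}$ with a new variable $x_i'$. This at most doubles the number of variables. It also preserves hardness: extend the witnesses by $x_i'=1-x_i$, a substitution that does not increase the degree of any polynomial.

Given a large $n$, take $b=\lfloor(n/(2A))^{1/\nu}\rfloor$. Let $f_n$ be the monotone formula just described, padded to $n$ variables with unused ones that both witnesses set to $0$. Then $f_n$ is explicit and has width $O(1)$ and size $n^{O(1)}$. Since $b=\Theta(n^{1/\nu})$ and $B>C\nu$, we have $Ab^{-B}<2n^{-C}$ for large $n$. Proposition~\ref{prop:degree} now gives
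\[
\deg^+_{\frac12-\frac1{n^C}}(\neg f_n)\ge b^{\nu-13}=\Omega(n^{1-13/\nu})=\Omega(n^{1-\delta}),
\]
where the last step uses $\nu\ge14/\delta$. For the finitely many remaining $n$, let $f_n=x_1$.
\end{proof}

Theorem~\ref{thm:main} follows by taking $C=1$, since $\frac12-\frac1n\ge\frac13$ for $n\ge6$.

\begin{rem}
The choice $\tau=2$ uses $O(1/\delta)$ rounds. Larger steps give a smaller width. Let $\delta\le1/2$, start from the pair $(\lceil13/\delta\rceil,0)$, and take $\tau=\lfloor\gamma/7\rfloor$ for as long as the gap $\gamma=\nu-\sigma$ exceeds $13$. The new gap $\gamma'=\gamma+1-\lfloor\gamma/7\rfloor$ satisfies $\gamma'-13\le\frac67(\gamma-13)$. The process therefore ends after $O(\log(1/\delta))$ rounds, with $\gamma\le13$ and $13/\delta\le\nu=O(1/\delta)$. With $B=\lceil C\nu\rceil+1$ for this final $\nu$, the proof concludes as before. Each round multiplies the width by $1+5k+5r=O(C/\delta)$, so the final width is $(C/\delta)^{O(\log(1/\delta))}$. The iteration in~\cite[Section 5.1]{She22} gives a bound of the same form.
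\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} S.~Aaronson and Y.~Shi, \emph{Quantum lower bounds for the collision and the element distinctness problems}, J.~ACM, 51 (2004), pp.~595--605.

\bibitem{AKV} A.~Ambainis, M.~Kokainis, and J.~Vihrovs, \emph{Elementary proofs of quantum lower bounds for element distinctness, $k$-sum and $k$-distinctness}, arXiv:2610.32693, 2026.

\bibitem{BS} A.~Belovs and R.~\v Spalek, \emph{Adversary lower bound for the $k$-sum problem}, in Proc.\ ITCS, 2013.

\bibitem{BN} C.~Berkholz and J.~Nordstr\"om, \emph{Near-optimal lower bounds on quantifier depth and Weisfeiler--Leman refinement steps}, in Proc.\ LICS, 2016. arXiv:1608.08704.

\bibitem{BIVW} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson, \emph{Bounded indistinguishability and the complexity of recovering secrets}, in Proc.\ CRYPTO, 2016.

\bibitem{BKT} M.~Bun, R.~Kothari, and J.~Thaler, \emph{The polynomial method strikes back: Tight quantum query bounds via dual polynomials}, in Proc.\ STOC, 2018.

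\bibitem{BT} M.~Bun and J.~Thaler, \emph{A nearly optimal lower bound on the approximate degree of $\AC$}, in Proc.\ FOCS, 2017. arXiv:1703.05784.

\bibitem{CFPS} X.~Chen, A.~Fatehpuria, S.~Patel, and R.~A. Servedio, \emph{Learning depth-3 circuits with polynomial savings}, arXiv:2609.18166, 2026.

\bibitem{JLMW} R.~Jayaram, H.~Lin, V.~Mirrokni, and D.~P. Woodruff, \emph{Near-optimal dimension lower bounds for single-vector embeddings of maximum inner product similarity}, arXiv:2607.20393, 2026.

\bibitem{Kra} H.~Krawczyk, \emph{Secret sharing made short}, in Proc.\ CRYPTO, 1993.

\bibitem{MST} E.~Mossel, A.~Shpilka, and L.~Trevisan, \emph{On $\epsilon$-biased generators in $\mathsf{NC}^0$}, in Proc.\ FOCS, 2003.

\bibitem{NS} N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Computational Complexity, 4 (1994), pp.~301--313.

\bibitem{Raz} A.~A. Razborov, \emph{A new kind of tradeoffs in propositional proof complexity}, J.~ACM, 63 (2016).

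\bibitem{She20} A.~A. Sherstov, \emph{Algorithmic polynomials}, SIAM J.~Comput., 49 (2020).

\bibitem{She22} A.~A. Sherstov, \emph{The approximate degree of DNF and CNF formulas}, in Proc.\ STOC, 2022. Theorem and section numbers refer to the full version, arXiv, September 2022.

\bibitem{Sie} A.~Siegel, \emph{On universal classes of extremely random constant-time hash functions}, SIAM J.~Comput., 33 (2004), pp.~505--543.

\bibitem{Spa} R.~\v Spalek, \emph{A dual polynomial for OR}, arXiv:0803.4516, 2008.

\bibitem{SW} X.~Sun and J.~Wang, \emph{$\AC\not\subseteq\mathsf{BQAC}^0/\mathsf{qpoly}$ via sublinear-degree Pauli approximation}, arXiv:2611.34803, 2026.

\end{thebibliography}

\end{document}
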